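# The Optimal Norm Constant in the Finiteness Principle for Smooth Selection

Claude

*Autonomous unpublished manuscript*

## Introduction

The finiteness principle of Fefferman, Israel and Luli [8] reduces a smooth selection problem to its subproblems on boundedly many points, at the cost of a factor $C^\#$ in the norm. We determine how this factor grows with the dimension $D$ of the target. For a Euclidean target, the optimal factor is exactly $\sqrt D$ for Lipschitz maps and for curves. In all other cases it has order $D$.

We begin with notation. Let $m,n,D\ge1$, and let $Y$ be $\mathbb R^D$ with an arbitrary norm $\|\cdot\|$. For $F:\mathbb R^n\to Y$, put
$$\|F\|_{C^m}=\max_{|\alpha|\le m}\sup_x\|\partial^\alpha F(x)\|,\qquad [F]=\max_{|\alpha|=m}\sup_x\|\partial^\alpha F(x)\|.$$
On $C^{m-1,1}$ we use the same formulas with essential suprema. Given sets $K(x)\subset Y$ for $x\in E\subset\mathbb R^n$, we say that $F$ *selects on* $S\subset E$ if $F(x)\in K(x)$ for all $x\in S$. The symbols $c(m),C(m)$ stand for positive constants depending on $m$ alone.

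Call a pair $(k^\#,C^\#)$ *admissible* for $(m,n,Y)$ if both of the following statements hold.

**(A) $C^m$ FLAVOR.** Suppose $E$ is finite and the $K(x)$ are convex. If every $S\subset E$ with $\#S\le k^\#$ admits a function of $C^m$ norm at most $1$ that selects on $S$, then some function of $C^m$ norm at most $C^\#$ selects on $E$.

**(B) $C^{m-1,1}$ FLAVOR.** The same holds for arbitrary $E$ and closed convex $K(x)$, with $C^{m-1,1}$ in place of $C^m$.

The main theorem of [8] reads as follows.

**Theorem 1** ([8, Theorem 3]). *For all $m,n,D$ there is an admissible pair for $(m,n,\ell_2^D)$.*

Much is known about $k^\#$. Building on [1, 16], Jiang, Luli and O'Neill [13] showed that one may take $k^\#=2^N$, where $N=D\binom{n+m-1}{m-1}$. For Lipschitz selection on metric spaces, Fefferman and Shvartsman [10] obtained the sharp value $2^D$. The theorems of [8, 10, 13] give no rate of growth for $C^\#$.

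For scalar interpolation, where $D=1$ and each $K(x)$ is a point, Carruth, Frei-Pearson and Israel [3] bounded $C^\#$ by the exponential of a power of $N$. Chang [5] obtained a bound polynomial in $n$ when entire jets are prescribed. In the other direction, Fefferman and Klartag [9] showed that enlarging $k^\#$ need not bring $C^\#$ close to $1$.

Our first result is an upper bound that is linear in $D$ and polynomial in $n$.

**Theorem 2.** *For every $D$-dimensional normed space $Y$, the pair*
$$k^\#=(2nD)^{C(m)\,n^{m+1}D},\qquad C^\#=(2n)^{C(m)}\,D$$
*is admissible.*

Let $C_{\rm opt}(m,n,Y)$ be the infimum of $C^\#$ over all admissible pairs, with no restriction on $k^\#$.

**Theorem 3.** *If $m\ge2$ and $n\ge2$, then for every $Y$,*
$$c(m)\,D\le C_{\rm opt}(m,n,Y)\le(2n)^{C(m)}D .$$

**Theorem 4.** *If $m=1$ or $n=1$, then*
$$C_{\rm opt}(m,n,\ell_2^D)=\sqrt D .$$
*More generally, in these cases $C_{\rm opt}(m,n,\ell_p^D)=D^{1/p}$ for $1\le p\le2$, and $\sqrt{(D+1)/2}\le C_{\rm opt}(m,n,Y)\le D$ for every $Y$.*

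For fixed $m,n$, the $k^\#$ in Theorem 2 exceeds that of [13] by a factor of order $\log D$ in the exponent. We do not know whether this logarithm can be removed while keeping $C^\#=O(D)$. We have not optimized the power of $n$, and we do not estimate the $k^\#$ needed for Theorem 4.

The proof of Theorem 2 is an induction with $O(N)$ steps, each of which *adds* a bounded amount to the norm. Within one step, the possible jets at a point lie near an affine subspace. We project onto these subspaces at every scale. The projections almost agree, so the patching errors are summable over any number of scales.

Several ingredients come from earlier work. The use of Helly's theorem, the transport of bases, and the two cases in Lemma 8 follow [6, 8]. An integer measure of complexity and translation-invariant complements are central to [3, 4]; our rank and Lemma 7 are variants of those ideas. Theorem 4 uses Fefferman's gentle partitions of unity [7]. Its lower bound forces the coordinates one after another, as in Friedman and Linial's example for convex body chasing [11].

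The subject originates with Whitney [17] and Glaeser [12], and finiteness principles with Brudnyi and Shvartsman [2, 15]. Further history is given in [8, 10].

# Part I. Jets and Their Ranks

## I.1 Notation and Preliminaries

Let $\mathcal P$ be the space of $Y$-valued polynomials of degree at most $m-1$, so $\dim\mathcal P=N$. Write $J_x^jF$ for the Taylor polynomial of degree $j$ at $x$, and put $J_x=J_x^{m-1}$. Distances in $\mathbb R^n$ are taken in the maximum norm, and $Q(x,r)=\{y:|y-x|\le r\}$. Until Section III.2, functions are of class $C^m$ on $\mathbb R^n$ unless we say otherwise. They need not be bounded.

Until Section III.2, the letters $c,C,C',\dots$ denote *controlled constants*. These depend only on $m,n$ and lie between $(2n)^{-C(m)}$ and $(2n)^{C(m)}$. Constants in a conclusion may depend on those in the hypothesis. We also use
$$\Lambda=(2nD)^{a},$$
where the integer $a=a(m)$ is chosen last. No controlled constant depends on $\Lambda$, so we may assume $\Lambda\ge CN^3$ for each $C$ that occurs.

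**Lemma 1.** *If one of (A), (B) holds for $(k^\#,C^\#)$, then both hold after any increase of $C^\#$.*

**Proof.** Mollify a $C^{m-1,1}$ function and then restore its values on a given finite set with small bumps. This increases its norm and seminorm by as little as we please. Hence (A) gives (B) for finite $E$. Ascoli's theorem and the finite intersection property then give (B) for all $E$. For the converse, first replace each $K(x)$ by the convex hull of the finitely many values supplied by the hypothesis of (A). Then apply (B) and smooth the result. ∎

**Lemma 2.** *Let $\mathcal F$ be a convex set of functions and let $T:\mathcal F\to\mathbb R^p$ be affine. Assume either that $E$ is finite, or that the $K(x)$ are closed, $\mathcal F$ is compact in $C^{m-1}_{\rm loc}$ and $T$ is continuous. Suppose that on each $S\subset E$ with $\#S\le(p+1)k$ some member of $\mathcal F$ selects. Then there is $\Phi\in\mathcal F$ such that on each $S$ with $\#S\le k$ some $F\in\mathcal F$ with $TF=T\Phi$ selects.*

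**Proof.** Apply Helly's theorem to the convex sets $\{TF:F\in\mathcal F\text{ selects on }S\}$, $\#S\le k$. ∎

For any norm $|\cdot|$ on $\mathbb R^D$, define
$$|P|_{x,r}=\Big(\sum_{|\alpha|<m}\frac{r^{2|\alpha|-2m}}{\alpha!}\,|\partial^\alpha P(x)|^2\Big)^{1/2},$$
and let $\mathcal B_{x,r}$ be the corresponding closed unit ball. Put $\tau_hP=P(\cdot+h)$. For $s\le r$ and $|h|\le Cr$ we have
$$(r/s)|P|_{x,r}\le|P|_{x,s}\le(r/s)^m|P|_{x,r},\tag{1}$$
$$|P|_{x+h,r}=|\tau_hP|_{x,r},\qquad|\tau_hP-P|_{x,r}\le C\frac{|h|}r|P|_{x,r},\tag{2}$$
$$\|J_{x+h}F-J_xF\|_{x,r}\le C\frac{|h|}r[F].\tag{3}$$
The last two follow from Taylor's formula. We use (2) without comment to move base points.

Fix a nonnegative $\theta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and put $\theta_{x,r}(y)=\prod_i\theta((y_i-x_i)/r)$. The product structure gives
$$\sum_{x\in r\mathbb Z^n}|\partial^\beta\theta_{x,r}|\le C(m)r^{-|\beta|}\qquad(|\beta|\le m+1).$$
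A *box* is a nonempty product of compact intervals. The *$r$-cells* of a box $B$ are the nonempty sets $B'=B\cap Q(x,r)$, indexed by $x\in r\mathbb Z^n$. We write $\theta_{B'}=\theta_{x,r}$.

Given a function $F_{B'}$ for each cell, define the *patch* and its *commutators* by
$$F=\sum_{B'}\theta_{B'}F_{B'},\qquad T^\alpha=\partial^\alpha F-\sum_{B'}\theta_{B'}\partial^\alpha F_{B'}\quad(|\alpha|=m).$$
If each $F_{B'}$ selects on $E\cap B'$, then $F$ selects on $E\cap B$. The $\theta_{B'}$ sum to $1$ near $B$. So for $y\in B$, any $P\in\mathcal P$ and any norm, Leibniz's rule gives
$$|J_yF-P|_{y,r}+|T^\alpha(y)|\le C_0\max_{B'\ni y}|J_yF_{B'}-P|_{y,r},\tag{4}$$
$$r|\partial_iT^\alpha(y)|\le C\max_{B'\ni y}\Big(|J_yF_{B'}-P|_{y,r}+\max_{|\beta|=m}|\partial^\beta F_{B'}(y)|\Big).\tag{5}$$
We fix the controlled constant $C_0\ge1$ and set $\kappa=(2C_0)^{-2}$. Thus $C_0\kappa=\frac12\kappa^{1/2}$.

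By John's theorem [14], there is a Euclidean norm with $|v|_0\le\|v\|\le\sqrt D|v|_0$. Call a Euclidean norm $|\cdot|$ *allowed* if
$$D^{-1/2}\|v\|\le|v|\le(1+n^m)^{1/2}\|v\|.$$
For such a norm, $|\cdot|_{x,r}$ comes from an inner product $\langle\cdot,\cdot\rangle_{x,r}$. In this inner product the $J_x^j$ are orthogonal projections, and the adjoint of $r\partial_i$ is
$$X_iP=J_x\big(r^{-1}(\cdot-x)_i\,P\big).$$

## I.2 Ranks

Fix an allowed norm. For $0\ne H\in\mathcal P$ and $0\le j<m$, put
$$t_j(H;x,r)=\frac{|J_x^jH|_{x,r}}{|H-J_x^jH|_{x,r}}\in[0,\infty].$$
Comparing powers of $r$, we find
$$t_j(H;x,s)\ge(r/s)\,t_j(H;x,r)\qquad(s\le r).\tag{6}$$
For a subspace $L\subset\mathcal P$, let $d_j(L;x,r)$ be the largest dimension of a subspace of $L$ on which $t_j(\cdot;x,r)\ge1$. Set
$$w(L;x,r)=\sum_{j=0}^{m-1}d_j(L;x,r)\le W:=mN.$$
No $d_j$ decreases when $r$ decreases. Since $d_{m-1}=\dim L$, a strict enlargement of $L$ raises $w(L;x,r)$ by at least $1$.

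A set $\sigma\subset\mathcal P$ *has rank $w$ at $(x,r)$* if it contains $L\cap\mathcal B_{x,r}$ for some subspace $L$ with $w(L;x,r)\ge w$. In that case both $\sigma$ and $t\sigma$ have rank $w$ at $(x,tr)$ for $0<t\le1$. Having rank $0$ just means that $0\in\sigma$.

**Lemma 3.** *Let $w(L;x,r)\ge w$, and let $H_1,\dots,H_p$ be an orthonormal basis of $L$ for $|\cdot|_{x,r}$. Suppose a convex set $\sigma$ contains $0$ and all $\pm H_i'/N$, where $|H_i'-H_i|_{x,r}\le C/\Lambda$. If $|y-x|\le r/\Lambda$, then $\sigma$ has rank $w$ at $(y,r/\Lambda)$ for every allowed norm.*

**Proof.** Define a linear map $U$ on $L$ by $UH_i=H_i'$. By (2),
$$|\tau_{y-x}UH-H|_{x,r}\le C\sqrt N\Lambda^{-1}|H|_{x,r}\le\tfrac1{10}|H|_{x,r}.$$
Hence $|UH|_{y,r}\ge\frac12|H|_{x,r}$, and $t_j(H;x,r)\ge1$ implies $t_j(UH;y,r)\ge\frac12$. By convexity, $\sigma\supset UL\cap\frac12N^{-3/2}\mathcal B_{y,r}$.

A change of allowed norm alters lengths by a factor at most $C\sqrt D$, and the $t_j$ by a factor at most $CD$. By (1) and (6), passing from $r$ to $r/\Lambda$ recovers all these losses. ∎

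## I.3 Transport and Multiplication

In this section and Part II, $E$ is finite and the $K(x)$ are convex. Put $\ell_*=3W+3$ and $q=\Lambda^{15n^2}$.

For $x\in\mathbb R^n$ and $0\le\ell\le\ell_*$, let $\Gamma_\ell(x)$ consist of those $P\in\mathcal P$ with the following property: on each $S\subset E$ with $\#S\le q^{\ell_*-\ell}$, some $F$ with
$$J_xF=P,\qquad[F]\le1+\ell/\ell_*$$
selects. These sets are convex and increase with $\ell$.

**Lemma 4 (Transport).** *Let $\ell<\ell_*$, and suppose $\Gamma_\ell(x)-P$ has rank $w$ at $(x,r)$. Let $Z\subset\mathbb R^n$ have at most $q/\Lambda$ points. Then there is $\Phi$ with $[\Phi]\le2$ and $J_x\Phi=P$ such that, for each $z\in Z$:*

- *$J_z\Phi\in\Gamma_{\ell+1}(z)$;*
- *if $|z-x|\le r/\Lambda$, then $\Gamma_{\ell+1}(z)-J_z\Phi$ has rank $w$ at $(z,r/\Lambda)$ for every allowed norm.*

**Proof.** Apply Lemma 2 to the functions with $J_xF=P$ and $[F]\le1+\ell/\ell_*$, taking $TF=(J_zF)_{z\in Z}$. Since $N\#Z+1\le q$, this gives the first assertion and settles the case $w=0$.

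For $w>0$, take an orthonormal basis $H_1,\dots,H_p$ of a subspace witnessing the rank. Let $\Phi_i^\pm$ be obtained in the same way from $P\pm H_i$, and let $\Phi$ be the average of these $2p$ functions. Put $H_i'=\frac12J_z(\Phi_i^+-\Phi_i^-)$. Convexity gives $J_z\Phi\pm H_i'/p\in\Gamma_{\ell+1}(z)$. If $|z-x|\le r/\Lambda$, then $|H_i'-H_i|_{x,r}\le C/\Lambda$ by (3), and Lemma 3 applies. ∎

**Lemma 5.** *If $\ell<\ell_*$, $P\pm H\in\Gamma_\ell(x)$ and $|H|_{x,r}\le1$, then $P+\Lambda^{-1}X_iH\in\Gamma_{\ell+1}(x)$.*

**Proof.** Given $S$, let $F_\pm$ be the functions supplied by the definition of $\Gamma_\ell(x)$ for $P\pm H$. Multiply $(y_i-x_i)/r$ by a product cutoff equal to $1$ near $x$. This gives $\phi$ supported in $Q(x,r)$, with $|\phi|\le1$ and $|\partial^\beta\phi|\le Cr^{-|\beta|}$. Then
$$F=\frac{F_++F_-}2+\frac\phi\Lambda\cdot\frac{F_+-F_-}2$$
selects on $S$ and has the required jet. By (3), $\|J_y(F_+-F_-)\|_{y,r}\le C\sqrt D$ on $Q(x,r)$. So the second term has seminorm at most $C\sqrt D/\Lambda\le1/\ell_*$. ∎

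# Part II. The Main Lemma

## II.1 Statement and Base Case

We measure derivatives with the Moreau envelope of the norm,
$$\Psi(v)=\min_u\big\{\|v-u\|+\tfrac12|u|_0^2\big\}.$$
This function is convex and $1$-Lipschitz for $\|\cdot\|$. It satisfies $\Psi(0)=0$ and $\|v\|\le\Psi(v)+D/2$.

Let $u$ be the minimizer for $v$, and put $\xi_v=\langle u,\cdot\rangle_0$. Testing with $u+h$ gives
$$\Psi(v+h)\le\Psi(v)+\xi_v(h)+\tfrac12|h|_0^2.\tag{7}$$
Applying (7) to small multiples of $h$ and using the Lipschitz property, we get $|\xi_v(h)|\le\|h\|$.

Let $Q$ be a box, $\delta>0$ and $0\le w\le W+1$. A function $\Phi$ with $[\Phi]\le2$ is a *$(w,\delta)$-guide on $Q$* if the following holds. Each point of $Q$ lies within $\Lambda^{-4}\delta$ of a point $x$ for which $\Gamma_{3w}(x)-J_x\Phi$ has rank $w$ at $(x,\delta)$, for some allowed norm.

We prove the next statement by downward induction on $w$, with a large controlled constant $C_*$.

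**Main Lemma for $w$.** *Let $\Phi$ be a $(w,\delta)$-guide on $Q$, and let $A^\alpha\in Y$ be given for $|\alpha|=m$. Then some $F$ selects on $E\cap Q$ and satisfies, for $y\in Q$ and $|\alpha|=m$,*

**(C1)** $\ \|J_y(F-\Phi)\|_{y,\delta}\le1$,

**(C2)** $\ \Psi(A^\alpha+\partial^\alpha F(y))\le\Psi(A^\alpha)+C_*(W+1-w)$.

No set has rank $W+1$, so the base case $w=W+1$ is vacuous.

## II.2 Setup for the Induction

Fix $w\le W$ and assume the Main Lemma for $w+1$. Let $\Phi,Q,\delta,A^\alpha$ be as in the Main Lemma for $w$. The constants $C$ below do not depend on $C_*$. Put
$$\ell=3w,\qquad R=\Lambda^{-3}\delta,\qquad s=\Lambda^{-4}\delta .$$
For the rest of Part II we use the allowed norm given by
$$|v|^2=|v|_0^2+\sum_{|\alpha|=m}\xi_{A^\alpha}(v)^2 .$$
It is chosen so that, by (7),
$$|h|\le C\quad\Longrightarrow\quad\Psi(A^\alpha+h)\le\Psi(A^\alpha)+C'.\tag{8}$$

For each $y\in Q$, Lemma 4 and (3) provide a polynomial $a_y$ and a subspace $L_y$ with
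$$a_y+(L_y\cap\mathcal B_{y,\delta/\Lambda})\subset\Gamma_{\ell+1}(y),\qquad w(L_y;y,\delta/\Lambda)\ge w,\qquad|a_y-J_y\Phi|_{y,s}\le C.\tag{9}$$
Let $\Pi_{y,r}$ and $\pi_{y,r}$ be the nearest-point projections for $|\cdot|_{y,r}$ onto $L_y$ and $a_y+L_y$, respectively. Define
$$\Gamma^*(y)=\{P\in\Gamma_{\ell+2}(y):|P-a_y|_{y,R}\le\tfrac14\},\qquad\sigma(y)=\Gamma^*(y)-\Gamma^*(y).$$
The set $\sigma(y)$ is symmetric and convex, and $L_y\cap\frac12\mathcal B_{y,R}\subset\sigma(y)\subset\frac12\mathcal B_{y,R}$.

Say that $P$ is *anchored at* $z\in Q$ if $P\in a_z+L_z$ and $|P-a_z|_{z,R}\le\frac18$. In that case $\Gamma_{\ell+1}(z)-P$ has rank $w$ at $(z,\Lambda R)$.

Suppose $P$ is anchored at $z$, and let $y\in Q$, $r\le s$ and $|y-z|\le Cr$. By (3) and (9), $|a_y-a_z|_{y,R}\le C/\Lambda$. Lemma 4 and (3) therefore yield a polynomial $P'$ such that
$$P'\in\Gamma^*(y),\qquad|P'-P|_{y,r}\le C,\qquad\Gamma_{\ell+2}(y)-P'\text{ has rank }w\text{ at }(y,R).\tag{10}$$

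Choose $r_0\in(0,s]$ so that distinct points of $E$ are more than $16r_0$ apart. For $y\in Q$, set
$$b(y)=\sup\big(\{r_0\}\cup\{r\le s:\Lambda\sigma(y)\text{ has rank }w+1\text{ at }(y,r)\}\big),$$
$$\rho(y)=\inf_{z\in Q}\big(b(z)+|y-z|\big).$$
Then $r_0\le\rho\le b\le s$, and $\rho$ is $1$-Lipschitz. For each $y$, fix $z(y)\in Q$ with $b(z(y))+|y-z(y)|\le2\rho(y)$.

## II.3 Flat Scales

**Lemma 6.** *Let $z\in Q$ and $b(z)<r\le s$. Measure lengths and distances with $|\cdot|_{z,r}$.*

*(a) If $H\in\sigma(z)$, then $\operatorname{dist}(H,L_z)\le4b(z)/(\Lambda r)$.*

*(b) If $H\in L_z$ and $M$ is one of the operators $X_i$, $J_z^j$, then*
$$\operatorname{dist}(MH,L_z)\le4\big(r/s+b(z)/r\big)|H|.$$

*(c) Let $z'\in Q$ and $|z-z'|\le Cr$. Every $P$ anchored at $z'$ satisfies $\operatorname{dist}(P,a_z+L_z)\le C$. Every $H\in L_{z'}$ satisfies $\operatorname{dist}(H,L_z)\le C(r/s)|H|$.*

**Proof.** (a) Let $b(z)<r'\le r$. Suppose some $H\in\sigma(z)$ has $|\cdot|_{z,r'}$-distance at least $4/\Lambda$ from $L_z$. After shrinking $H$, we may assume equality. Write $H=H'+H''$ with $H'=\Pi_{z,r'}H$. By (1), $|H'|_{z,R}\le1$, so $H'\in2\sigma(z)$ and $H''\in3\sigma(z)$.

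Thus $\Lambda\sigma(z)$ contains a vector of length $4/3$ orthogonal to $L_z$, and it contains $L_z\cap4\mathcal B_{z,r'}$. It therefore contains the unit ball of $L_z\oplus\mathbb RH''$, and has rank $w+1$ at $(z,r')$. This contradicts $r'>b(z)$. Now use (1) and let $r'\downarrow b(z)$.

(b) Let $H\in L_z$ with $|H|=1$. By (9) and Lemma 5, $a_z+\Lambda^{-1}X_iH\in\Gamma^*(z)$. So (a) gives the claim for $X_i$.

For $b(z)<r'\le s$ we have $w(L_z;z,r')=w$, since $\Lambda\sigma(z)\supset L_z\cap\mathcal B_{z,r'}$. By monotonicity, each $d_j(L_z;z,r')$ has a constant value $d_j$ on this range.

Let $M_0$ be the self-adjoint operator $\Pi_{z,r}J_z^j$ on $L_z$. Write its eigenvalues as $\lambda_i^2/(1+\lambda_i^2)$, with $\lambda_i\in[0,\infty]$. By the min-max principle, the number of $\lambda_i\ge t$ is the largest dimension of a subspace of $L_z$ on which $t_j(\cdot;z,r)\ge t$.

By (6), this number is at least $d_j$ for $t=s/r$, and at most $d_j$ for $t=r'/r$ with $b(z)<r'\le r$. Hence each $\lambda_i$ is either at least $s/r$ or at most $b(z)/r$. The claim for $J_z^j$ follows, because
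$$\operatorname{dist}(J_z^jH,L_z)^2=\langle(M_0-M_0^2)H,H\rangle\le\max_i\min(\lambda_i,\lambda_i^{-1})^2 .$$

(c) By (10), $P$ is within $C$ of some $P'\in\Gamma^*(z)$. Apply (a) to $P'-a_z$. For the second claim, normalize so that $|H|=s/r$. Then $a_{z'}$ and $a_{z'}+H$ are both anchored at $z'$, so $\operatorname{dist}(H,L_z)\le C$. ∎

**Lemma 7 (Consistency of Projections).** *Let $z,z'\in Q$ satisfy $|z-z'|\le Cr$ and $b(z),b(z')<r\le s$. Put $\epsilon=r/s+(b(z)+b(z'))/r$. If $r\le r'\le r/\kappa$ and $\Pi_{z',r'}P=0$, then*
$$|\Pi_{z,r}P|_{z,r}\le C\epsilon|P|_{z,r}.$$

**Proof.** We work in $|\cdot|_{z,r}$. Call an operator $M$ *good* if its norm is at most $C$ and $\operatorname{dist}(MH,L_z)\le C\epsilon|H|$ for $H\in L_z$. A product of at most $C(m)$ good operators is good. So is a linear combination of at most $C$ good operators with coefficients bounded by $C$.

The $X_i$ and $J_z^j$ are good by Lemma 6(b). So are the $J_{z'}^j$, by Lemma 6(b) at $z'$ together with Lemma 6(c) in both directions.

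Let $h=z'-z$. The identity $(\cdot-z)\cdot\nabla=\sum_j(I-J_z^j)$ gives
$$h\cdot\nabla=\sum_j(J_{z'}^j-J_z^j).$$
Hence $\tau_{-h}=\exp(-h\cdot\nabla)$ and its adjoint $\tau_{-h}^*=\exp(-\sum_ih_iX_i/r)$ are good. Both series stop after $m$ terms.

Let $\Delta$ multiply the homogeneous part of degree $j$ at $z$ by $(r'/r)^{2m-2j}$. This operator is good as well. So $M=\tau_{-h}\Delta\tau_{-h}^*$ is good, and
$$\langle P,H\rangle_{z,r}=\langle P,MH\rangle_{z',r'}.$$
For $H\in L_z$, the vector $MH$ is within $C\epsilon|H|$ of $L_z$, and hence of $L_{z'}$. Since $\Pi_{z',r'}P=0$, we get $|\langle P,H\rangle_{z,r}|\le C\epsilon|P||H|$. ∎

## II.4 A Tree of Cells

We build a tree with root $Q$. The children of the root, called *top nodes*, are the $s$-cells of $Q$. They have size $r_B=s$.

A node $B$ other than the root is *active* if $\min_B\rho<r_B/4$. The children of an active node are its $\kappa r_B$-cells, and they have size $\kappa r_B$. The remaining nodes are leaves. The tree is finite because $\rho\ge r_0$. We write $B^+$ for the parent of $B$.

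For every non-root node $B$ and every $y\in B$,
$$r_B\ge\kappa\rho(y)/3,\qquad\text{and}\qquad r_B\le4\rho(y)\ \text{ if $B$ is a leaf}.\tag{11}$$
The first inequality holds because either $B^+$ is active or $r_B=s$.

Let $y_B$ minimize $\rho$ on $B$. We define a point $z_B$ and a polynomial $P_B$ by cases.

- If $B$ is a top node, then $z_B=z(y_B)$ and $P_B=a_{z_B}$.
- If $B$ is any other active node, then $z_B=z(y_B)$ and $P_B=\pi_{z_B,r_B}P_{B^+}$.
- If $B$ is any other leaf, then $z_B=z_{B^+}$ and $P_B=P_{B^+}$.

In all cases $\operatorname{dist}(z_B,B)\le Cr_B$. If $B$ is active, then $b(z_B)\le2\min_B\rho<r_B$.

We claim that each $P_B$ is anchored at $z_B$, and that below the top nodes
$$|P_B-P_{B^+}|_{y,r_B}\le C\qquad(y\in B).\tag{12}$$
Argue down the tree. If $P_{B^+}$ is anchored, then (12) either is trivial or follows from Lemma 6(c). Summing (12) along the branch and using (1) and (9), we get $|P_B-J_y\Phi|_{y,s}\le C$. Hence $|P_B-a_{z_B}|_{z_B,R}\le C/\Lambda\le\frac18$, so $P_B$ is anchored.

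## II.5 Guides at the Leaves

**Lemma 8.** *For each leaf $B$ there is $\Phi_B$ with $[\Phi_B]\le2$ and $|J_y\Phi_B-P_B|_{y,r_B}\le C$ on $B$, such that one of the following holds:*

- *$\Phi_B$ selects on $E\cap B$;*
- *$\Phi_B$ is a $(w+1,\delta_B)$-guide on $B$, with $\delta_B\le r_B/\Lambda$.*

**Proof.** Put $r=r_B/8$. If $r\le r_0$, then $\#(E\cap B)\le1$. The first alternative then follows from $P_B\in\Gamma_{\ell+1}(z_B)$ and (3).

Suppose $r>r_0$, and let $y\in B$. By (11), $r<b(y)$, so $\Lambda\sigma(y)$ has rank $w+1$ at $(y,r)$. We first find $P^y$ such that $|P^y-P_B|_{y,r}\le C$ and $\Gamma_{\ell+2}(y)-P^y$ has rank $w+1$ at $(y,\Lambda^{-3}r)$.

Obtain $P'$ from $P_B$ by (10), and let $L'$ witness the rank in (10). Distances are taken in $|\cdot|_{y,r}$.

*Case 1: All of $\Gamma^*(y)$ lies within $\Lambda^{-2}$ of $P'+L'$.* Then $\Lambda\sigma(y)$ lies within $2/\Lambda$ of $L'$. By Lemma 3, the set $L'$ has rank $w+1$ at $(y,r/\Lambda)$. Since $\Gamma_{\ell+2}(y)-P'\supset L'\cap\mathcal B_{y,R}$, we may take $P^y=P'$.

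*Case 2: Otherwise.* By convexity, some $P''\in\Gamma^*(y)$ has distance exactly $\Lambda^{-2}$ from $P'+L'$. Write $P''-P'=H'+H''$ with $H'\in L'$ and $H''\perp L'$. Then $|H'|_{y,R}\le1$, so $P'-H'\in\Gamma_{\ell+2}(y)$. Averaging this with $P''$ gives $P'+H''/2\in\Gamma_{\ell+2}(y)$.

Take $P^y=P'+H''/4$. The convex set $\Gamma_{\ell+2}(y)-P^y$ contains $\pm H''/4$ and $L'\cap\frac12\mathcal B_{y,R}$. So it contains the ball of radius $\Lambda^{-2}/8$ in $L'\oplus\mathbb RH''$, and it has the required rank.

Now set $\delta_B=\Lambda^{-5n-4}r$. Choose a $\Lambda^{-4}r$-dense set $Z_1\subset B$ and a $\Lambda^{-4}\delta_B$-dense set $Z_2\subset B$, with
$$\#Z_1\le\Lambda^{5n},\qquad\#Z_2\le\Lambda^{(5n+9)n}\le q/\Lambda .$$
For each $y\in Z_1$, apply Lemma 4 to $P^y$ and $Z_2$ to obtain $\Phi^y$. Let $\Phi_B$ be the average of the $\Phi^y$. The bound on $J_y\Phi_B-P_B$ follows from (3).

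Given $z\in Z_2$, pick $y\in Z_1$ within $\Lambda^{-4}r$ of $z$. Convexity gives
$$\Gamma_{\ell+3}(z)-J_z\Phi_B\supset(\#Z_1)^{-1}\big(\Gamma_{\ell+3}(z)-J_z\Phi^y\big).$$
The set in parentheses has rank $w+1$ at $(z,\Lambda^{-4}r)$. So the left side has rank $w+1$ at $(z,\delta_B)$, and $\Phi_B$ is a guide. ∎

## II.6 Summing the Commutators

Set $G_B=\Phi_B$ at each leaf. At every other node, including the root, let $G_B$ be the patch of the functions at its children, and let $T_B^\alpha$ be the commutators of this patch. Put
$$e(y,r)=\big(r/s+\rho(y)/r\big)^{1/2}.$$

**Lemma 9.** *For each non-root node $B$ and each $y\in B$,*
$$|J_yG_B-P_B|_{y,r_B}\le C.\tag{13}$$
*If $B$ is active, then also*
$$|T_B^\alpha(y)|\le Ce(y,r_B).\tag{14}$$

**Proof.** Lemma 8 gives (13) at the leaves. Suppose the children of $B$ satisfy (13) with constant $C'$. By (1), (4) and (12), $B$ satisfies it with constant $\kappa C_0(C'+C)$. This is at most $C'$ when $C'$ is large enough, which proves (13). By (4), we also have $|T_B^\alpha(y)|\le C$.

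Fix $y$, and write $z=z(y)$ and $\pi_r=\pi_{z,r}$. We prove (14) together with the estimate
$$|J_yG_B-\pi_{r_B}P_B|_{y,r_B}\le C''e(y,r_B)\qquad\text{whenever }y\in B,\ r_B>4\rho(y),\tag{15}$$
arguing from small nodes to large ones. Put $r=r_B$ and $r'=\kappa r$. If $r>4\rho(y)$, then $B$ is active, and Lemma 6(c) gives $|P_B-\pi_rP_B|_{y,r}\le C$.

If $r'\le4\rho(y)$, then $e(y,r)\ge c$. In this case (14) and (15) follow from the bounds already proved.

If $r'>4\rho(y)$, then each child $B'\ni y$ is active and satisfies (15). We have
$$\pi_{r'}P_{B'}-\pi_rP_B=\Pi_{z,r'}(P_{B'}-P_B)+\Pi_{z,r'}(P_B-\pi_rP_B).$$
Both polynomials in parentheses have $|\cdot|_{y,r'}$-norm at most $C$. The first is annihilated by $\Pi_{z_{B'},r'}$, and the second by $\Pi_{z,r}$. Also $b(z),b(z_{B'})\le2\rho(y)<r'$. So Lemma 7 at scale $r'$ bounds the right side by $Ce(y,r)^2\le Ce(y,r)$.

Since $e(y,r')\le\kappa^{-1/2}e(y,r)$, it follows that
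$$|J_yG_{B'}-\pi_rP_B|_{y,r'}\le(\kappa^{-1/2}C''+C)\,e(y,r).$$
Apply (4) with $P=\pi_rP_B$. This gives (14). Together with (1), it gives (15) with constant $\frac12C''+C$, which is at most $C''$ when $C''$ is large enough. ∎

At the root, (4), (9) and (13) give
$$|J_y(G_Q-\Phi)|_{y,s}+|T_Q^\alpha(y)|\le C\qquad(y\in Q).\tag{16}$$

For a leaf $B$, let $\Theta_B$ be the product of the cutoffs along its branch. Let $A_B^\alpha$ be the sum of the commutators at its proper ancestors. On $Q$, the $\Theta_B$ are nonnegative and sum to $1$, and $\Theta_B$ vanishes off $B$. Unfolding the patches gives
$$\partial^\alpha G_Q=\sum_{B\text{ leaf}}\Theta_B\,(A_B^\alpha+\partial^\alpha\Phi_B)\qquad\text{on }Q.\tag{17}$$

By (11), the sizes along a branch containing $y$ form a geometric progression in $[c\rho(y),s]$. The sum of $e(y,r)$ over these sizes is therefore at most $C$. Hence $|A_B^\alpha|\le C$ on $B$.

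The same unfolding in a subtree shows that $|\partial^\alpha G_{B'}|\le C$ on each node $B'$, for $|\alpha|=m$. We may thus apply (5) at each ancestor of a leaf and sum a geometric series. Altogether,
$$|A_B^\alpha|+r_B|\partial_iA_B^\alpha|\le C\qquad\text{on each leaf }B.\tag{18}$$

## II.7 Closing the Induction

For each leaf $B$ we construct a function $F_B$ that selects on $E\cap B$ and satisfies, for $y\in B$,
$$\begin{gathered}\|J_y(F_B-\Phi_B)\|_{y,r_B}\le1,\\ \Psi\big(A^\alpha+A_B^\alpha(y)+\partial^\alpha F_B(y)\big)\le\Psi(A^\alpha)+C_*(W-w)+C.\end{gathered}\tag{19}$$
If $\Phi_B$ selects on $E\cap B$, take $F_B=\Phi_B$ and use (8) and (18).

Otherwise, pick a point $y'$ in each $\delta_B$-cell $B'$ of $B$. Apply the Main Lemma for $w+1$ to the guide $\Phi_B$ on $B'$, with the vectors $A^\alpha+A_B^\alpha(y')$. Let $F_B$ be the patch of the resulting functions.

By (C1) and (4), both $\|J_y(F_B-\Phi_B)\|_{y,\delta_B}$ and the $\|\cdot\|$-norms of the commutators are at most $C_0$. By (18), $\|A_B^\alpha(y)-A_B^\alpha(y')\|\le C\sqrt D/\Lambda\le1$ on $B'$. By (8) and (18), $\Psi(A^\alpha+A_B^\alpha(y'))\le\Psi(A^\alpha)+C$. Now (19) follows from (1), (C2), and the fact that $\Psi$ is convex and $1$-Lipschitz.

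Patch the $F_B$ up the tree, and put $F=F_Q$. Then $F$ selects on $E\cap Q$. The differences $F_B-G_B$ obey the same patching rule. We claim that at every non-root node
$$\|J_y(F_B-G_B)\|_{y,r_B}\le(4\rho(y)/r_B)^{1/2}\qquad(y\in B).$$
This holds at the leaves by (11) and (19). It passes to parents by (1) and (4), since $C_0\kappa\le\kappa^{1/2}$.

By (4) and (11), the commutators for $F$ and for $G$ therefore differ by a total of at most $C$ in the norm $\|\cdot\|$ along any branch. Unfolding as in (17), we obtain
$$\Big\|\partial^\alpha F-\sum_{B\text{ leaf}}\Theta_B(A_B^\alpha+\partial^\alpha F_B)\Big\|\le C\qquad\text{on }Q.$$
Convexity and (19) now give $\Psi(A^\alpha+\partial^\alpha F)\le\Psi(A^\alpha)+C_*(W-w)+C$. This is (C2), provided $C_*$ exceeds the last constant.

Finally, the claim above, (4) and (16) give $\|J_y(F-\Phi)\|_{y,s}\le C\sqrt D$. By (1), this implies (C1). The Main Lemma is proved. ∎

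# Part III. Applications and Examples

## III.1 The Linear Bound

**Proof of Theorem 2.** By Lemma 1 it is enough to prove (A). Take $k^\#=q^{\ell_*+1}$. Since $N\le C(m)n^{m-1}D$, this is at most the stated number.

Let $Q=Q(x,\delta)$, and let $Z\subset Q$ be $\Lambda^{-4}\delta$-dense, with $\#Z\le\Lambda^{5n}$. Apply Lemma 2 to the unit ball of $C^m$, with $TF=(J_zF)_{z\in Z}$. We obtain a $(0,\delta)$-guide $\Phi$ on $Q$ with $\|\Phi\|_{C^m}\le1$. The Main Lemma with $A^\alpha=0$ gives a function $F_Q$ that selects on $E\cap Q$, satisfies (C1), and has
$$\|\partial^\alpha F_Q\|\le C_*(W+1)+D/2\le CD\qquad\text{on }Q,\quad|\alpha|=m.$$
When $\delta=1$, (C1) also bounds the lower derivatives by $C$. Hence $F=\sum_{x\in\mathbb Z^n}\theta_{x,1}F_{Q(x,1)}$ selects on $E$ and has norm at most $CD$. ∎

## III.2 Lipschitz Maps and Curves

In this section $Y=\ell_2^D$, with norm $|\cdot|$. Functions lie in $C^{m-1,1}_{\rm loc}$, and the constants $c,C$ may depend on $m,n,D$.

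A *problem* is a uniformly bounded family of nonempty compact convex sets $K(x)$, $x\in\mathbb R^n$. A *selection* is a function that selects on all of $\mathbb R^n$. The problem is *$(k,\lambda)$-feasible* if on each set of at most $k$ points some $F$ with $[F]\le\lambda$ selects.

A *grid of mesh $h$ at $x$* is the set $\mathcal G=x+h\{0,\dots,m-1\}^n$. Polynomials in $\mathcal P$ are determined by their values on $\mathcal G$. So Taylor's formula gives
$$|J_yF|_{y,h}\le C\big([F]+h^{-m}\max_{\mathcal G}|F|\big)\qquad\text{for }|y-x|\le Ch.\tag{20}$$
In particular, the functions with $[F]\le\lambda$ that select on a given set containing a grid form a compact subset of $C^{m-1}_{\rm loc}$.

**Corollary.** *There are $k_0$ and $M\ge1$, depending only on $m,n,D$, such that each $(k_0,\lambda)$-feasible problem has a selection with $[F]\le M\lambda$.*

**Proof.** Rescale the data, and smooth the functions as in Lemma 1. For a finite set $E$ containing a fixed grid, run the argument of Section III.1 on a single cube $Q\supset E$, with $\{[F]\le1\}$ in place of the unit ball. Let $E$ and $Q$ exhaust $\mathbb R^n$, and pass to a convergent subnet. ∎

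A *scale function* is a positive $\frac12$-Lipschitz function $\rho$ on $\mathbb R^n$. A set has *$\rho$-density at most $\nu$* if it has at most $\nu$ points in each $Q(x,\rho(x))$.

**Lemma 10.** *Given $k',\nu\ge1$ and $0<\epsilon<1$, the following holds for large enough $k$. Let $K$ be $(k,\lambda)$-feasible with $\lambda\le2$. Let $\rho$ be a scale function with $\operatorname{diam}K(x)\le C\rho(x)^m$, and let $Z\neq\emptyset$ have $\rho$-density at most $\nu$. Then there is $\Phi$ with $[\Phi]\le\lambda+\epsilon$ such that the problem*
$$\{v\in K(x):|v-\Phi(x)|\le C\operatorname{dist}(x,Z)^m\}$$
*is $(k',\lambda+\epsilon)$-feasible.*

*If $\rho\equiv1$ and the feasibility of $K$ is witnessed by functions of $C^{m-1,1}$ norm at most $\lambda$, then $\Phi$ may be taken to have norm at most $\lambda+\epsilon$.*

**Proof.** Enlarge $Z$, keeping its density bounded, so that each $Z\cap Q(y,\rho(y))$ contains a grid of mesh comparable to $\rho(y)$. Let $\tilde\rho$ be a smooth function comparable to $\rho$, with $|\partial^\beta\tilde\rho|\le C\rho^{1-|\beta|}$ for $|\beta|\le m$.

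For small $\eta>0$, consider the nonzero functions among
$$\theta_a(y)=\theta(\eta\log\tilde\rho(y)-j)\,\theta_{x,R_j}(y),\qquad a=(j,x),\quad j\in\mathbb Z,\quad R_j=e^{(j+2)/\eta},\quad x\in R_j\mathbb Z^n .$$
They form a gentle partition of unity, as in [7]:
$$\sum_a|\partial^\beta\theta_a|\le C\eta\rho^{-|\beta|}\qquad(1\le|\beta|\le m).$$
Let $Z_a$ be the part of $Z$ covered by the cubes $Q(y,\rho(y))$ with $y\in\operatorname{supp}\theta_a$. Then $\#Z_a\le C\nu e^{3n/\eta}$.

Apply Lemma 2 to the functions with $[F]\le\lambda$ that select on $Z_a$, with $TF=(J_zF)_{z\in Z_a}$. We obtain $\Phi_a$. For each $S$ with $\#S\le k'$, we also obtain a function $F_a^S$ in the same family, which selects on $S$ and has the same jets as $\Phi_a$ on $Z_a$. Put
$$\Phi=\sum_a\theta_a\Phi_a,\qquad F^S=\sum_a\theta_aF_a^S .$$
If $y$ lies in the supports of both $\theta_a$ and $\theta_{a'}$, then (20) gives $|J_y(F_a^S-F_{a'}^S)|_{y,\rho(y)}\le C$. Hence $[F^S]\le\lambda+C\eta$, and the same bound holds for $\Phi$.

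The function $F^S$ selects on $S$ and has the same jets as $\Phi$ on $Z$. Taylor's formula completes the proof of the first statement. For the second, apply Lemma 2 with the full norm instead of the seminorm. ∎

**Lemma 11.** *Suppose $m=1$ or $n=1$. For every $\epsilon>0$ there is $k$ such that each $(k,1)$-feasible problem has a selection with $[F]\le\sqrt D+\epsilon$.*

**Proof.** We use induction on $D$, the case $D=0$ being trivial. It suffices to obtain the bound $\sqrt D+C\epsilon$ for small $\epsilon$. In this proof, *$\lambda$-feasible* means $(k',\lambda)$-feasible, where $k'\to\infty$ as $k\to\infty$ at a rate depending only on $m,n,D,\epsilon$.

Replace each $K(x)$ by its closed $\tau^m$-neighborhood. Our $k$ will not depend on $\tau$, so compactness lets us send $\tau\to0$ at the end.

Let $\mathcal S$ be the compact convex set of selections with $[F]\le M$. Put
$$\mathcal H=\mathcal S-\mathcal S,\qquad K^*(x)=\{F(x):F\in\mathcal S\},\qquad\sigma(x)=K^*(x)-K^*(x).$$
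By the Corollary applied to the original problem, $\mathcal S$ is nonempty and $\mathcal H$ contains all constants of length $\tau^m$.

*Step 1: The problem $K^*$ is $1$-feasible.* Fix a set $S$ of at most $k'$ points. Apply Lemma 2 to the functions with $[F]\le1$ that select on $S$ and on a fixed grid, with $TF=F|_S$. We obtain $\Phi$ such that $K$ remains $(k_0,1)$-feasible when $K(x)$ is replaced by $\{\Phi(x)\}$ for $x\in S$. By the Corollary, some member of $\mathcal S$ agrees with $\Phi$ on $S$. So $\Phi$ selects from $K^*$ on $S$.

*Step 2: There is $F_c$ with $[F_c]\le C$ and $F_c(x)+c\sigma(x)\subset K(x)$ for all $x$.* By Minkowski's inequality for the centroid, the centroid $v_x$ of $K^*(x)$ satisfies $v_x+\sigma(x)/(D+1)\subset K^*(x)$. Given $S$ with $\#S\le k_0$, choose for each $x\in S$ a member of $\mathcal S$ equal to $v_x$ at $x$, and average these functions. This shows that the problem
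$$\{v:v+c\sigma(x)\subset K^*(x)\},\qquad c=\frac1{(D+1)k_0},$$
is $(k_0,M)$-feasible. Now apply the Corollary.

*Step 3: A slowly turning direction of freedom.* We find a scale function $\rho$ and a $(1+\epsilon)$-feasible problem $K_1\subset K^*$ with $\operatorname{diam}K_1\le C\rho^m$, such that for each $x$ some $H\in\mathcal H$ satisfies
$$|H(x)|\ge c\rho(x)^m,\qquad|\partial^\beta H(x)|\le C\rho(x)^{-|\beta|}|H(x)|\quad(|\beta|<m).\tag{21}$$
This is the only step that uses the assumption on $m,n$.

For $H\in\mathcal H$, the function $\max_{|\beta|<m}|\partial^\beta H|^{1/(m-|\beta|)}$ is $C$-Lipschitz. This follows by differentiating the largest term where the function is positive. So for small $c_0$,
$$r(x)=c_0\max_{H\in\mathcal H}\max_{|\beta|<m}|\partial^\beta H(x)|^{1/(m-|\beta|)}$$
is a scale function. It satisfies $r\ge c_0\tau$ and $\operatorname{diam}K^*\le Cr^m$. If $m=1$, we simply take $\rho=r$ and $K_1=K^*$.

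Suppose $n=1$. Choose points $x_i$ of bounded $r$-density so that the middle halves of the intervals $I_i=Q(x_i,c_1r(x_i))$ cover $\mathbb R$. For each $i$, let $H$ and the order $j$ attain the maximum defining $r(x_i)$. Take orthonormal coordinates in which all components of $H^{(j)}(x_i)$ are equal.

On $I_i$ we have $|H^{(p)}|\le Cr^{m-p}$ for $p\le m$. So if $c_1$ is small, each component $h$ of $H$ has $|h^{(j)}|$ comparable to $r^{m-j}$ on $I_i$. By Rolle's theorem, $h,h',\dots,h^{(j-1)}$ have at most $m^2$ zeros in $I_i$ altogether.

Let $Z_0$ consist of the $x_i$ and all these zeros. It has bounded $r$-density. Lemma 10, applied to $K^*,r,Z_0$, yields $K_1$ with $\operatorname{diam}K_1\le C\rho^m$, where
$$\rho=\max\big(c_0\tau,\tfrac12\operatorname{dist}(\cdot,Z_0)\big)\le r .$$
Where $\rho(x)=c_0\tau$, a constant $H$ satisfies (21).

At any other $x$, choose $i$ with $x$ in the middle half of $I_i$, and use the corresponding $H$. For each component $h$, none of $h,\dots,h^{(j)}$ vanishes within $d=c\rho(x)$ of $x$.

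Suppose $p<j$ and $|h^{(p+1)}|$ is comparable to its value $v$ at $x$ throughout $Q(x,2^{p+1-j}d)$. Since $h^{(p)}$ is monotone and has no zero there, $|h^{(p)}|\ge cdv$ on $Q(x,2^{p-j}d)$. Its oscillation on that interval is at most $Cdv$, so it too is comparable to its value at $x$.

Descending from $p=j-1$, we obtain $|h(x)|\ge c\rho^p|h^{(p)}(x)|$ for $p\le j$. For $j\le p\le m$, this gives $|h(x)|\ge c\rho^jr^{m-j}\ge c\rho^pr^{m-p}$. These estimates prove (21).

*Step 4: Reduction of the dimension.* Apply Lemma 10 to $K_1$, $\rho$ and a set $Z$ with $\operatorname{dist}(\cdot,Z)\le\epsilon^2\rho$ and $\rho$-density at most $C\epsilon^{-2n}$. We obtain $\Phi$ with $[\Phi]\le1+2\epsilon$, and a $(1+2\epsilon)$-feasible problem $K_2\subset K$ whose values lie within $C(\epsilon^2\rho)^m$ of $\Phi$.

Fix $x$, take $H$ as in (21), and put $e=H(x)/|H(x)|$ and $d=\epsilon\rho(x)$. On $Q(x,2d)$, Taylor's formula gives $\langle H,e\rangle\ge\frac12|H(x)|$. There the $e^\perp$-valued function
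$$g=\frac H{\langle H,e\rangle}-e$$
satisfies $|\partial^\beta g|\le C\epsilon d^{-|\beta|}$ for $|\beta|\le m$. Multiply $g$ by a cutoff that equals $1$ on $Q(x,d)$ and is supported in $Q(x,2d)$. The same bounds persist.

Define affine maps $p_y:\mathbb R^D\to e^\perp$ by
$$p_y(v)=v-\langle v,e\rangle e-\langle v-\Phi(y),e\rangle g(y).$$
The problem $p_y(K_2(y))$ is $(1+C\epsilon)$-feasible. To see this, let $F$ select from $K_2$ on a given set and on a grid of mesh $d$ at $x$, with $[F]\le1+2\epsilon$. By (20), $|J_y(F-\Phi)|_{y,d}\le C$ on $Q(x,2d)$. Hence $y\mapsto p_y(F(y))$ has seminorm at most $1+C\epsilon$.

By induction, this problem has a selection $F'$ with $[F']\le\sqrt{D-1}+C\epsilon$. Put $F_x=F'+\langle\Phi,e\rangle e$. The two terms are orthogonal, so
$$[F_x]\le\sqrt D+C\epsilon .$$
For each $y$ there is $v\in K_2(y)$ with
$$F_x(y)=v-\langle v-\Phi(y),e\rangle(e+g(y)).$$
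Thus $|F_x-\Phi|\le C(\epsilon^2\rho)^m$ everywhere. On $Q(x,d)$, the estimates (20) and (1) give $|J_y(F_x-\Phi)|_{y,d}\le C\epsilon$, and (21) gives $F_x(y)\in K(y)+C\epsilon\,\sigma(y)$.

Combine the $F_x$ with a Whitney partition of unity subordinate to the cubes $Q(x,\epsilon\rho(x))$. The result $F$ satisfies $[F]\le\sqrt D+C\epsilon$ and $F(y)\in K(y)+C\epsilon\,\sigma(y)$ for all $y$. By Step 2, $(F+tF_c)/(1+t)$ is a selection for some $t\le C\epsilon$. Its seminorm is at most $\sqrt D+C\epsilon$. ∎

**Proof of the upper bounds in Theorem 4.** Assume the hypothesis of (B), with $Y=\ell_2^D$ and $k^\#$ large. Put $K(x)=Y$ for $x\notin E$, and intersect every $K(x)$ with the unit ball. Apply the last part of Lemma 10 with $Z=\epsilon\mathbb Z^n$, and then Lemma 11.

We obtain $\Phi$ of norm at most $1+\epsilon$, and a selection $F$ with $[F]\le\sqrt D+C\epsilon$ and $|F-\Phi|\le C\epsilon^m$. By (20), $|\partial^\beta(F-\Phi)|\le C\epsilon$ for $|\beta|<m$. Hence $C_{\rm opt}(m,n,\ell_2^D)\le\sqrt D$, by Lemma 1.

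The other upper bounds follow by comparing norms. The distance to Euclidean space is at most $D^{1/p-1/2}$ for $\ell_p^D$ with $p\le2$, and at most $\sqrt D$ for every $Y$. ∎

## III.3 Lower Bounds

Our examples force oscillations at widely separated frequencies. A function that has to select at only $k$ points can perform these oscillations on essentially disjoint sets.

**Lemma 12.** *Fix integers $\mu,d,k\ge1$, a number $\epsilon>0$, and a smooth periodic $\phi$ with $|\phi^{(\mu)}|\le1$. Choose $\omega_1,\delta_1,\dots,\omega_d,\delta_d$ in this order, where each $\delta_j>0$ is arbitrary and each $\omega_j$ is large enough in terms of the earlier choices. Put $f_j(t)=\omega_j^{-\mu}\phi(\omega_jt)$.*

*For each $S\subset[0,1]$ with $\#S\le k$ there are $g_1,\dots,g_d\in C_c^\infty(\mathbb R)$ with*
$$|g_j-f_j|\le\delta_j\ \text{ on }S,\qquad\sum_j|g_j^{(i)}|\le1+\epsilon\quad(0\le i\le\mu),\qquad\|g_j\|_{C^m}\le B_j .$$
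*Here $B_j$ is independent of $S$ and of the choices made after $\delta_j$.*

**Proof.** Put $h_1=\frac14$, and choose a small $h_{j+1}\le h_j/2$ immediately after $\delta_j$. Let $0\le\chi_j\le1$ be smooth, equal to $1$ within $h_j$ of $S$ and to $0$ beyond distance $2h_j$, with $|\chi_j^{(i)}|\le C_ih_j^{-i}$.

Let $u_j$ be the $\mu$-fold primitive of $\chi_{j+1}f_j^{(\mu)}$ starting at $-1$. On $[-1,2]$, its derivatives of order less than $\mu$ are $O(kh_{j+1})$. Set $g_j=\chi_j(f_j-u_j)$. Then
$$g_j^{(\mu)}=(\chi_j-\chi_{j+1})f_j^{(\mu)}+O\big(h_j^{-\mu}(\omega_j^{-1}+kh_{j+1})\big).$$
The lower derivatives of $g_j$ are bounded by the same error term. Our choices can make this term less than $\epsilon/d$, and make $|u_j|\le\delta_j$ on $S$. Finally, the functions $\chi_j-\chi_{j+1}$ are nonnegative with sum at most $1$. ∎

**Proof of the lower bounds in Theorem 4.** Fix $k=k^\#$, and use Lemma 12 with $\mu=m$ and $d=D$. Take $\phi$ of period $1$ with $\int_0^1|\phi^{(m)}|>1-\epsilon$, and let the $\omega_j$ be integers.

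After choosing $\omega_j$, pick $\psi_j\in C_c^\infty(0,1)$ with $|\psi_j|\le1$ and $\int\psi_jf_j^{(m)}>1-\epsilon$. Then pick $\delta_j$ with $\delta_j\int|\psi_j^{(m)}|\le\epsilon$. We may also arrange that $\sum_{i>j}(\sup|f_i|+\delta_i)\le\delta_j$.

Let $e_1,\dots,e_D$ be a basis of unit vectors of $Y$. Let $E$ be the segment $[0,1]$ on the first axis, and put
$$K(t)=\Big\{\sum_jv_je_j:|v_j-f_j(t)|\le\delta_j\text{ for all }j\Big\}.$$
On any $k$ points, the function $\sum_jg_j(x_1)e_j$ from Lemma 12 selects, and it has norm at most $1+\epsilon$.

Suppose $F=\sum_jF_je_j$ selects on $E$. Integration by parts against $\psi_j$ along the axis gives $\int_0^1|F_j^{(m)}|\ge1-2\epsilon$ for every $j$. For the standard basis of $\ell_p^D$, this yields $[F]\ge(1-2\epsilon)D^{1/p}$.

For general $Y$, let $|\cdot|\le\|\cdot\|$ be the norm given by the ellipsoid of least volume containing the unit ball. By John's theorem, $I/D$ is a convex combination of operators $v\otimes v$ with $|v|=\|v\|=1$. Taking traces against projections, as in the Dvoretzky–Rogers lemma, we can choose each $e_j$ among these $v$ at distance
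$$\gamma_j\ge\sqrt{(D-j+1)/D}$$
from the span of its predecessors.

Let $u_j$ be the Gram–Schmidt basis obtained from the $e_j$. On $E$, the function $\langle F,u_j\rangle$ differs from $\gamma_jf_j$ by at most $2\delta_j$. So $\int_0^1|\langle F^{(m)},u_j\rangle|\ge\gamma_j-3\epsilon$. Since $\sum_j\gamma_j^2\ge(D+1)/2$, letting $\epsilon\to0$ finishes the proof. ∎

When $m,n\ge2$, a second variable lets us force all the oscillations to add up in a single coordinate.

**Proof of Theorem 3.** The upper bound is Theorem 2. Since $C_{\rm opt}\ge1$, we may assume $d=D-1\ge1$. Choose an Auerbach basis $e_0,\dots,e_d$ of $Y$, so that the basis vectors and the coordinate functionals all have norm $1$.

Fix $k=k^\#$, and use Lemma 12 with $\mu=1$, $\epsilon=1$, $\phi=\sin$ and $\delta_j=1/(2\omega_j)$. Put $b_j=DB_j$. Let the frequencies grow so fast that $\omega_j\ge3\pi$ and
$$Db_j\sum_{i>j}\frac{3\pi}{\omega_i}\le\frac1{20}.\tag{22}$$
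Let $(t,\nu)$ be the first two coordinates of $\mathbb R^n$, and let $E$ be the square $[0,1]^2$ in their plane. Define $K(t,\nu)$ to be the set of all $\sum_{j=0}^dv_je_j$ such that
$$\Big|v_0-\nu^{m-1}\sum_{j=1}^db_jv_j\Big|\le m\nu^m,\qquad|b_jv_j-f_j(t)|\le\delta_j\quad(1\le j\le d).$$

*Selections on $k$ points.* Apply Lemma 12 to the $t$-coordinates of the points. Put $g=\sum_jg_j$, so that $|g|,|g'|\le2$. Let $G^{(m-1)}=g$, and form the finite difference
$$U(t,\nu)=\Delta_\nu^{m-1}G(t)=\nu^{m-1}\int_{[0,1]^{m-1}}g\big(t+\nu(s_1+\dots+s_{m-1})\big)\,ds .$$
By the first expression, the derivatives of $U$ of orders $m-1$ and $m$ are bounded by $C(m)$. By the second, its lower derivatives vanish on $\nu=0$, and $|U-\nu^{m-1}g(t)|\le m|\nu|^m$.

Let $\chi$ be a fixed cutoff equal to $1$ on $[0,1]$. Then
$$\chi(\nu)U(t,\nu)e_0+\sum_{j=1}^db_j^{-1}g_j(t)e_j$$
selects on the given points and has norm at most $C(m)$.

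*Selections on $E$.* Suppose $F=\sum_jF_je_j$ selects on $E$ and has $C^{m-1,1}$ norm at most $D$. Put $\gamma_j(t)=b_jF_j(t,0)$ for $1\le j\le d$. The first constraint gives $F_0(t,\nu)=\nu^{m-1}\sum_j\gamma_j(t)+O(\nu^m)$ as $\nu\downarrow0$. Therefore
$$\partial_\nu^{m-1}F_0(t,0)=(m-1)!\sum_j\gamma_j(t)\qquad(0\le t\le1).\tag{23}$$

By the second constraint, $\gamma_j$ rises by at least $1/\omega_j$ over each rising half-period of $f_j$. So each subinterval of $[0,1]$ of length $3\pi/\omega_j$ contains a point where $\gamma_j'\ge1/\pi$. Choose such points $t_1,\dots,t_d$ successively, with $|t_j-t_{j-1}|\le3\pi/\omega_j$.

Since $m\ge2$, the function $\gamma_j'$ is $Db_j$-Lipschitz. By (22),
$$\gamma_j'(t_d)\ge\frac1\pi-\frac1{20}>\frac14\qquad\text{for every }j.$$
Now (23) gives $[F]\ge d/4$.

Thus every function that selects on $E$ has norm at least $(D-1)/4$. It follows that $C^\#\ge c(m)D$, whatever the value of $k^\#$. ∎
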